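# On the irreducibility of the equations arising by reduction of the Drinfeld-Sokolov hierarchies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The seventh order ordinary differential equation (ODE) which Conte identified with a Sawada-Kotera similarity reduction is proved to have only one rational first integral. Its general solution cannot be built from linear equations, Abelian functions and equations of order at most five, such as those of Painlevé and Cosgrove. This is one case of a theorem valid for every affine Kac-Moody algebra, every regular reduction and all parameters off the reflection hyperplanes. We also find all invariant hypersurfaces, which for Conte's equation all come from F-VI.

## 1 Introduction

Liu, Wu and Zhang [1] attach ODEs of Painlevé type to every affine Kac-Moody algebra, by similarity reduction of its Drinfeld-Sokolov hierarchy. For $A_2^{(2)}$ they obtain

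$$
\omega'=\frac u3,\qquad u^{(6)}+14uu^{(4)}+14u'u'''+14u''^2+56u^2u''+28uu'^2+\frac{56}{3}u^4+36xu+108\,\omega=0. \tag{1}
$$

Conte [2] identified (1) with a reduction of the seventh order Sawada-Kotera flow. He also found a first integral $K$, which brings it to the form

$$
v=\Phi[u]+9x,\qquad 2vv''-v'^2+8uv^2+K=0,\qquad \Phi[u]:=u^{(4)}+6uu''+3u'^2+\tfrac83u^3, \tag{2}
$$

and noticed that the solutions $K=0$, $v=0$ obey Cosgrove's equation F-VI [3]. As the Lax pair gave no other integral, he suggested, without claiming a proof, that (1) cannot be integrated by the equations of Painlevé and Cosgrove.

Our aim is to prove this, together with its analogue in every affine type.

The *regular reductions*, defined in Section 2, are polynomial Hamiltonian systems for $y(x)\in\mathbb C^n$. They include (2), the second Painlevé hierarchy, and the Noumi-Yamada systems [4] of type $A_{2m}^{(1)}$. They depend on a parameter $\theta$ on which the affine Weyl group acts by Bäcklund transformations, and we call its reflection hyperplanes *walls*. On each simple wall $\theta_i=0$, a certain hypersurface $v_i(x,y)=0$ is invariant. A solution is called *general* if $x,y_1,\dots,y_n$ are algebraically independent over $\mathbb C$.

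**Theorem.** *Consider a regular reduction of any affine type, twisted or not.*

**(a)** *For every $\theta$, the irreducible invariant algebraic hypersurfaces are exactly the Bäcklund transforms of the hypersurfaces $v_i=0$ at $\theta_i=0$. There is no nonconstant rational first integral. All initial data $(x_0,y_0)$ outside countably many algebraic hypersurfaces give general solutions.*

**(b)** *If $\theta$ is on no wall, then for every $k$ the Galois group of the $k$-th variational equation along a general solution consists of all $k$-jets of symplectic transformations of $(\mathbb C^n,0)$.*

**(c)** *If $\theta$ is on no wall, a general solution has transcendence degree $0$ or $n$ over every differential field containing $\mathbb C(x)$. It is not algebraic over any finite tower of differential extensions of $\mathbb C(x)$ in which each step either has transcendence degree less than $n$ or is strongly normal.*

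Strongly normal extensions [5] cover linear ODEs of any order and Abelian functions. For (2), one has $n=6$ and the walls are $K=(27m)^2$, $m\in\mathbb Z$. An example in Section 7 shows that the condition on $\theta$ cannot be dropped from the theorem.

The closest published results concern order two. Irreducibility of Painlevé equations goes back to Nishioka and Umemura, see [6,7], from whom we borrow the use of weights. Maximality of the Galois groupoid, which is the content of (b), was obtained by Casale and Weil [8] for particular Painlevé equations and by Casale and Davy [9] for very general parameters. Nogueira and Reis [10] decide primitivity for all parameters. In order four, Kudryashov [11] studied a weaker property, the transcendental dependence on the constants of integration. The idea of deriving generic information from special parameter values is taken from [9]. What is new here is that Bäcklund transformations preserve the degree of invariant tensors, so that information passes between *any* two parameter values.

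The proof combines three ingredients: (i) the Bäcklund transformations, (ii) the linearization at the zero solution, (iii) the poles of these transformations near a wall.

Section 2 sets up the systems, and Section 3 shows that their rational solutions are Zariski dense. Section 4 proves (a). Section 5 excludes invariant connections and distributions, which leads to (b) and (c) in Section 6. Section 7 returns to (1).

## 2 Lax pair and Bäcklund transformations

The constructions of this section are standard [1,4,12,13]. We derive them in the form needed below.

Let $\mathfrak g=\bigoplus\mathfrak g_j$ be the derived algebra of an affine Kac-Moody algebra modulo its centre, principally graded by $z\partial_z$. Its Chevalley generators are $e_i,f_i,h_i$ $(0\le i\le\ell)$, and $\mathfrak h=\mathfrak g_0$ has dimension $\ell$. The simple roots $\alpha_i\in\mathfrak h^*$ obey a single linear relation, with positive coefficients, and so do the $h_i$.

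Put $\Lambda=\sum e_i$, $\mathfrak s=\ker\operatorname{ad}\Lambda$ and $\mathfrak m=\operatorname{im}\operatorname{ad}\Lambda$. Then $\mathfrak g=\mathfrak s\oplus\mathfrak m$, $\mathfrak s_0=0$, and $\operatorname{ad}\Lambda:\mathfrak m_j\to\mathfrak m_{j+1}$ is bijective. In the loop realization, $\mathfrak s$ takes its values in a Cartan subalgebra [12, Ch. 14].

Fix $\kappa\ge2$ and constants $S_j\in\mathfrak s_j$, $2\le j\le\kappa$. The reduction is called *regular* if $\operatorname{ad}S_\kappa$ is bijective on $\mathfrak m$. This holds whenever $S_\kappa\neq0$ and $\kappa$ is prime to the order of the Coxeter automorphism, since $\mathfrak s_\kappa$ is then a Galois conjugate of the eigenline $\mathfrak s_1=\mathbb C\Lambda$. Set

$$
S=x\Lambda+\sum_{j=2}^{\kappa}S_j,\qquad Y=\sum_{j=1}^{\kappa-1}Y_j\quad(Y_j\in\mathfrak m_{-j}),\qquad A=(e^{\operatorname{ad}Y}S)_{>0},\qquad q=[\Lambda,Y_1]. \tag{3}
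$$

The unknowns $y$ are the $n=\ell(\kappa-1)$ components of $Y$. They are recovered polynomially from $A$, because $A_{\kappa-j}-[Y_j,S_\kappa]$ involves only $x,Y_1,\dots,Y_{j-1}$. The reduction with parameter $\theta\in\mathfrak h$ is

$$
[\partial_x+\Lambda-q,\ z\partial_z+\theta+A]=0,\qquad\text{that is}\qquad A'=\Lambda+[\theta+A,\Lambda-q]. \tag{4}
$$

**Hamiltonian form.** For fixed $x$, $A$ runs over a coadjoint orbit of $\exp\mathfrak g_{<0}$. Since $\partial A/\partial x=\Lambda$ is a character of $\mathfrak g_{<0}$, the Kirillov form $\Omega$ does not depend on $x$. Both $\Omega$ and its inverse are polynomial in $y$.

Continue the series $Y$ by terms in $\mathfrak m_{\le-\kappa}$, so that $\theta+A=g(S+S_-)$ with $g=e^{\operatorname{ad}Y}$ and $S_-$ a series in $\mathfrak s_{<0}$. With the invariant bilinear form, $H=(S_-,\Lambda)$ satisfies $dH=(g\Lambda,dA)$. As $g\Lambda$ commutes with $\theta+A$, the Hamiltonian field of $H$ is
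$$[(g\Lambda)_{<0},A]_{>0}=[\theta+A,\Lambda-q].$$
Thus (4) defines a derivation $D$ of $\mathbb C[x,y]$, polynomial in $\theta$, which preserves $\Omega$ and has $Dx=1$.

**Bäcklund transformations.** Write $A_1=\sum v_ie_i$. Each $v_i-x$ depends only on $y$, so $v_i$ is irreducible. By (4),

$$
Dv_i=\alpha_i(q)\,v_i+\theta_i,\qquad \theta_i:=1+\alpha_i(\theta). \tag{5}
$$

The vector field $X_i:A\mapsto[f_i,A]_{>0}$ is a constant multiple of the Hamiltonian field of $v_i$. It satisfies $X_iv_i=0$ and $X_iq=h_i$. In particular $X_i$ and $dv_i$ vanish nowhere, where $d$ always denotes the differential in $y$.

Conjugate both operators in (4) by $\exp(cf_i)$, with $c=\theta_i/v_i$. The coefficients of $f_i$ so created are $-c'-c^2-c\alpha_i(q)$ and $c\theta_i-c^2v_i$, and both vanish. We obtain the symplectic involutions

$$
s_i:(x,y,\theta)\mapsto\big(x,\ \exp(\theta_iX_i/v_i)\,y,\ \theta-\theta_ih_i\big), \tag{6}
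$$

which are regular where $v_i\neq0$ and commute with $D$. For $\beta\in\mathfrak h^*$, (5) gives

$$
s_i^*\beta(q)=(r_i\beta)(q)+\beta(h_i)\frac{Dv_i}{v_i},\qquad r_i\beta:=\beta-\beta(h_i)\alpha_i. \tag{7}
$$

On $\mathfrak h$, the $s_i$ generate the affine Weyl group $W$, which contains a lattice of translations spanning $\mathfrak h$. Every $W$-orbit is therefore Zariski dense, whence:

**(W)** *A $W$-stable constructible subset of $\mathfrak h$ is empty or equal to $\mathfrak h$.*

The walls are the $W$-images of the hyperplanes $\theta_i=0$. The point $\theta=0$ lies on none of them. By a *Bäcklund transformation* we mean a succession of maps $s_i$, each applied at a parameter with $\theta_i\neq0$. These connect any two points of a $W$-orbit, since $s_i\theta=\theta$ when $\theta_i=0$.

**Degrees and poles.** A *tensor* will mean a tensor field in the $y$ directions, with coefficients in $F=\mathbb C(x,y)$, on which $D$ acts as a Lie derivative. Assign degree $\kappa-1$ to $x$, degree $j$ to $Y_j$ and $dY_j$, and degree $-j$ to $\partial/\partial Y_j$. The degree of a quotient is the difference of the degrees.

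Then $\deg A_j\le\kappa-j$ and $\deg v_i=\kappa-1$. By (4), $D$ raises degrees by at most one, while $X_i$ lowers them. Hence $s_i^*y_a=y_a+{}$terms of lower degree, and *$s_i^*$ preserves the degree of every tensor*. Finally, the Leibniz rule gives:

**(P)** *Along an irreducible hypersurface which is not invariant, $D$ raises the order of any pole by one.*

By (5), this applies to $v_i=0$ when $\theta_i\ne0$.

## 3 Rational solutions

For $\theta=0$, the system has the solution $y=0$, which we call the *vacuum*. Linearize (4) there in both $y$ and $\theta$. Write
$$\delta A_j=(\operatorname{ad}\Lambda)^jb_j,\qquad [S_j,q]=(\operatorname{ad}\Lambda)^jC_jq,$$
with $b_j\in\mathfrak h$, $b_0=\theta$, $b_\kappa=0$, $S_1=x\Lambda$ and $C_1=x$. Then $b_j'=-b_{j-1}-C_jq$ for $1\le j\le\kappa$, so that $\sum_j(-\partial)^{j-1}C_jq=-\theta$, where $\partial=d/dx$.

The $C_j$ are simultaneously diagonalizable, because $\mathfrak s$ takes values in a Cartan subalgebra, and $C_\kappa$ is invertible. Denoting by $\xi_a$ and $\theta^a$ the components of $q$ and $\theta$ in an eigenbasis, we get

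$$
(p_a(\partial)+x)\,\xi_a=-\theta^a,\qquad \deg p_a=\kappa-1,\qquad a=1,\dots,\ell. \tag{8}
$$

Moreover $q,q',\dots,q^{(\kappa-2)}$ are coordinates for the linearized system. Since $\deg D^{j-1}q\le j$, they are also polynomial coordinates for (4), triangular in the $Y_j$.

Let $E$ be the space of linear forms in $y$ with coefficients in $\mathbb C[x]$. The linearized system at $\theta=0$ makes it a module over $\mathbb C[x,\partial]$.

**Lemma 1.** *The module $E$ is semisimple, and $\partial$ is injective on it. If the image of $\beta(q)$ in a quotient $E'$ of $E$ lies in $\partial E'$, then this image is zero.*

*Proof.* By (8), $E=\bigoplus E_a$, where $E_a=\mathbb C[\partial]\xi_a$ is free over $\mathbb C[\partial]$. For a polynomial $\rho$,
$$(p_b(\partial)+x)\,\rho(\partial)\xi_a=\big((p_b-p_a)\rho-\rho'\big)(\partial)\,\xi_a .$$
The case $b=a$ shows that $E_a$ is simple. The formula also shows that every homomorphism $E_b\to E_a$ sends $\xi_b$ to $c\,\xi_a$, with $c$ constant and $c=0$ unless $p_a=p_b$.

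So $E'$ is a direct sum of modules $E_a$, and in each of them $\beta(q)$ has a component $c\,\xi_a$. This lies in $\partial E_a$ only if $c=0$. ∎

**Lemma 2.** *The graphs of the rational solutions obtained from the vacuum by Bäcklund transformations are Zariski dense in the space of $(x,y,\theta)$.*

*Proof.* Their closure $V$ is $D$-invariant and dominates the space of $(x,\theta)$. The points where $V$ is smooth and submersive over that space form a nonempty open subset of $V$, which meets one of the graphs. No graph lies in $v_i=0$, and off $v_i=0$ the map $s_i$ is an automorphism of $V$. So $V$ is smooth and submersive at almost all points of the vacuum.

Let $C$ be the module of linear parts in $(y,\theta)$ of the polynomials vanishing on $V$. By submersivity it contains no nonzero form in $\theta$ alone, so it embeds in $E$.

If $C\neq0$, it therefore contains a copy of some $E_b$. Its generator is $\sum c_a\xi_a+\sum\rho_a(x)\theta^a$, where the constants $c_a$ are not all zero and vanish unless $p_a=p_b$. This generator is killed by $p_b(\partial)+x$, so (8) gives $(p_b(\partial)+x)\rho_a=c_a$. For $c_a\ne0$ this has no polynomial solution. Hence $C=0$, and by smoothness $V$ is the whole space. ∎

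## 4 First integrals

A polynomial tensor $P\neq0$ is called *Darboux* if $DP=\lambda P$ for a polynomial $\lambda$. Then $\deg\lambda\le1$, so
$$\lambda=\beta(q)+\mu(x),\qquad \beta\in\mathfrak h^*.$$
A polynomial tensor with $DP=\mu(x)P$ is called an *invariant*.

**Lemma 3.** *Let $P$ be Darboux at $\theta$, with $\theta_i\ne0$. Then $\beta(h_i)\in\mathbb Z$, and $\tilde P=v_i^{-\beta(h_i)}s_i^*P$ is Darboux at $s_i\theta$, with*

$$
\tilde\beta=r_i\beta,\qquad\tilde\mu=\mu,\qquad\deg\tilde P=\deg P-(\kappa-1)\beta(h_i). \tag{9}
$$

*Off the walls, every Darboux tensor is an invariant.*

*Proof.* Write $s_i^*P=v_i^k\tilde P$, with $k\in\mathbb Z$ and $\tilde P$ polynomial and not divisible by $v_i$. By (7),
$$D\tilde P=\Big((r_i\beta)(q)+\mu+(\beta(h_i)-k)\frac{Dv_i}{v_i}\Big)\tilde P .$$
The left side has no pole, so $k=\beta(h_i)$, and (9) follows.

The degrees of polynomial tensors of a given type are bounded below. Off the walls, choose a Bäcklund transform of $P$ of least degree. By (9) it has $\beta(h_i)\le0$ for all $i$. The positive relation among the $h_i$ forces $\beta=0$ for this transform, hence also for $P$. ∎

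**Lemma 4.** *At any parameter, every invariant extends to a family of invariants which is polynomial in $\theta\in\mathfrak h$ and has the same $\mu$. Every scalar invariant is constant.*

*Proof.* Fix the tensor type, $\mu$ and a bound on the degree. The corresponding invariants form the kernel $I(\theta)$ of a finite matrix which is polynomial in $\theta$. By Lemma 3, $\dim I(\theta)$ is $W$-invariant, so by (W) it is constant. The $I(\theta)$ thus form an algebraic vector bundle on the affine space $\mathfrak h$, which proves the first claim.

Now let $P$ be a scalar family. If $\mu\neq0$, the equation $P'=\mu P$ has no nonzero rational solution, so $P$ vanishes on all the graphs of Lemma 2. Hence $P=0$.

Suppose $\mu=0$. Along the vacuum, the differential of any polynomial first integral is an element of $E$ killed by $\partial$, hence zero. By Bäcklund transformation, $dP$ vanishes on all the graphs. So $dP=0$, and $P$ depends only on $\theta$. ∎

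**Proof of (a).** Let $P$ be an irreducible Darboux polynomial. The operation $P\mapsto\tilde P$ is involutive, and it preserves irreducibility because $s_i^*$ is an automorphism of $\mathbb C[x,y,1/v_i]$. Replace $P$ by a transform of least degree, so that $\beta(h_i)\le0$ whenever $\theta_i\neq0$. Assume that $P$ is not proportional to any $v_i$ with $\theta_i=0$.

Take $i$ with $\theta_i=0$, and work in $\mathbb C[x,y]/(v_i)$. Put $t=\alpha_i(q)/2$. Since $X_i$ is locally nilpotent and $X_it=1$, this ring is $\mathcal B[t]$ with $\mathcal B=\ker X_i$. As $D$ preserves $\Omega$, (5) gives $[D,X_i]=2tX_i$ modulo $v_i$. Hence
$$D\mathcal B\subset\mathcal B,\qquad Dt\in-t^2+\mathcal B,\qquad\lambda\in\beta(h_i)\,t+\mathcal B .$$
If $P$ has degree $k$ in $t$, the coefficient of $t^{k+1}$ in $DP=\lambda P$ yields $\beta(h_i)=-k\le0$.

Thus $\beta(h_i)\le0$ for all $i$, so $\beta=0$. By Lemma 4, $P$ is constant, a contradiction. This classifies the invariant hypersurfaces. In particular there are at most countably many, and none off the walls.

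The levels of a nonconstant rational first integral would give uncountably many. Hence the field of constants of $(F,D)$ is $\mathbb C$. The Wronskian of any finite set of distinct monomials in $x,y$ is then a nonzero polynomial. Initial data at which none of these Wronskians vanishes give a general solution. ∎

## 5 Singularity structure on the walls

When $\theta_i\to0$, the map $s_i$ tends to the identity, but its derivative $X_i/v_i$ keeps a pole. This constrains the invariants.

**Lemma 5.** *If $P$ is an invariant at a parameter with $\theta_i=0$, then along $v_i=0$ it is annihilated by the rank one nilpotent endomorphism $X_i\otimes dv_i$.*

*Proof.* By Lemma 4, extend $P$ to invariants $P_\varepsilon$ at $\theta+\varepsilon h_i/2$. On this line, $s_i$ changes $\varepsilon$ to $-\varepsilon$ and acts on $y$ by $\exp(\varepsilon Z)$, where $Z=X_i/v_i$.

The tensor $\exp(\varepsilon Z)^*P_{-\varepsilon}$ is polynomial in $\varepsilon$. By Lemma 3 it has no pole for any $\varepsilon\ne0$, so none of its coefficients has a pole. The coefficient of $\varepsilon$ shows that the Lie derivative
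$$L_ZP=v_i^{-1}L_{X_i}P+v_i^{-2}(X_i\otimes dv_i)\cdot P$$
is polynomial. Its double pole must therefore vanish. ∎

A torsion-free connection on the spaces $x=\text{const}$, with Christoffel symbols $\Gamma$, is preserved by the flow when $D\Gamma+\partial_y^2(Dy)=0$.

**Lemma 6.** *For no $\theta$ does the flow preserve a polynomial connection.*

*Proof.* Fix $m\ge0$. Consider the pairs $(c,\Gamma)$, with $c\in\mathbb C$ and $\Gamma$ polynomial of degree at most $m$, such that $D\Gamma+c\,\partial_y^2(Dy)=0$.

For $\theta_i\neq0$, the transformation law of connections makes $s_i$ act linearly on these pairs and fix $c$. It preserves the degree bound, and by (P) it creates no pole. As in Lemma 4, the pairs form a vector bundle on $\mathfrak h$.

If a pair with $c=1$ exists for one $\theta$, then by (W) one exists at a parameter with $\theta_i=0$. The argument of Lemma 5 shows that $L_Z\Gamma+\partial_y^2Z$ is polynomial there. But the first term has at most a double pole, while the second has the triple pole $2v_i^{-3}X_i\otimes dv_i\otimes dv_i$. ∎

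**Lemma 7.** *Off the walls, the space $F^n$ of rational vector fields has no $D$-stable subspace of dimension $k$ with $0<k<n$.*

*Proof.* Represent such a subspace by a decomposable $k$-vector $\eta$ with coprime polynomial coefficients. It is Darboux, hence an invariant by Lemma 3: $D\eta=\mu\eta$. Its symplectic dual $*\eta$, which represents the $\Omega$-orthogonal subspace, obeys the same equation. Let $m$ bound both degrees.

Let $\mathcal Z$ be the variety of all pairs $(\theta,\eta)$ in which $\eta\ne0$ is a decomposable polynomial $k$-vector, $D\eta=\mu\eta$, and $\eta,*\eta$ have degree at most $m$. Bäcklund transformations preserve these conditions. So some irreducible component $\mathcal Z_0$ dominates $\mathfrak h$.

For $\beta\in\mathfrak h^*$, call $\eta$ *$\beta$-exact* if

$$
\iota_{d\beta(q)}\eta=(D-\mu)\sigma \tag{10}
$$

for some polynomial multivector $\sigma$ of degree at most $m$. In that case, if $\theta_i\neq0$, then $s_i^*\eta$ is $r_i\beta$-exact. Indeed, by (7) one may take
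$$\tilde\sigma=s_i^*\sigma-\beta(h_i)\,\iota_{dv_i/v_i}\,s_i^*\eta,$$
which has degree at most $m$ and, by (P), no pole.

*On a simple wall.* Let $(\theta,\eta)\in\mathcal Z$ with $\theta_i=0$. By Lemma 5, $X_i\wedge\iota_{dv_i}\eta=0$ on $v_i=0$. At each point of this hypersurface, either $\iota_{dv_i}\eta=0$, or $X_i$ lies in the subspace defined by $\eta$, in which case $\iota_{dv_i}{*\eta}=0$.

Since $v_i$ is irreducible, it divides one of these two contractions. By (5), the quotient is a solution $\sigma$ of (10), for $\eta$ or for $*\eta$, with $\beta=\alpha_i$. So $\eta$ or $*\eta$ is $\alpha_i$-exact.

*From the walls to the vacuum.* Let $R$ be the finite set of images of the $\alpha_i$ under the group generated by the $r_i$, and let $\beta\in R$. The parameters lying on exactly one wall, this wall being parallel to $\ker\beta$, are Zariski dense in $\mathfrak h$. A Bäcklund transformation takes such a parameter to a simple wall $\theta_i=0$, and takes $\beta$ to a multiple of $\alpha_i$.

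Hence the constructible condition "$\eta$ or $*\eta$ is $\beta$-exact" holds on a dense subset of $\mathcal Z_0$. It therefore holds, for all $\beta\in R$ at once, on a nonempty open set $U\subset\mathcal Z_0$.

The points $(x,y,\theta)$ such that $\eta(x,y)\neq0$ for some $(\theta,\eta)\in U$ contain a nonempty Zariski open set. By Lemma 2, one of them lies on a Bäcklund transform of the vacuum. Transforming back, we find $(0,\eta)\in\mathcal Z$ with $\eta(x,0)\not\equiv0$ such that, for every $i$, $\eta$ or $*\eta$ is $\alpha_i$-exact.

*At the vacuum.* The multivector $\eta(x,0)$ solves a linear system without finite singularities, so it never vanishes. It defines a subbundle $\mathcal F$ of rank $k$, which is a submodule of the dual of $E$.

Suppose that $\eta$ is $\beta$-exact. By Lemma 1 there is a module projection onto $\mathcal F$. Applying it to (10) at $y=0$, we may assume $\sigma=\iota_\varphi\eta$ with $\varphi\in\mathcal F^*$. Then $\beta(q)|_{\mathcal F}=\partial\varphi$, so $\beta(q)|_{\mathcal F}=0$ by Lemma 1. The same applies to $*\eta$ and $\mathcal F^\perp$.

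Let $N_1$ of the forms $\alpha_i(q)$ vanish on $\mathcal F$, and $N_2$ on $\mathcal F^\perp$. We have shown that $N_1+N_2\ge\ell+1$. The derivatives of these forms vanish on the same subspaces. Now any $\ell$ of the $\alpha_i$ are independent, and $q,\dots,q^{(\kappa-2)}$ are coordinates. Therefore $N_1,N_2<\ell$ and
$$N_1(\kappa-1)\le n-k,\qquad N_2(\kappa-1)\le k .$$
Thus $N_1+N_2\le\ell$, a contradiction. ∎

## 6 Irreducibility

In this section $\theta$ is on no wall. A general solution generates a copy of $(F,D)$, whose constants are $\mathbb C$. By (a) and (P), any rational tensor or connection preserved by the flow is polynomial.

We use Picard-Vessiot theory [14, Ch. 1] in the following form. Let $\Psi$ be a fundamental solution of a linear system over $F$, with values in an algebraic group acting on a variety $J$. Then $Z\mapsto\Psi Z$ matches the closed subvarieties of $J$ stable under the Galois group with the closed subvarieties over $F$ invariant under the induced system. In particular, fixed points correspond to rational solutions.

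**Proof of (b) for $k=1$.** The Galois group $G\subset\mathrm{Sp}_n$ is irreducible by Lemma 7, hence reductive. So $\mathrm{GL}_n/G$ is affine, and is isomorphic to a closed orbit $O$ in a direct sum of tensor spaces. The class $\Psi G$ is a tensor $P$ with $DP=0$, hence a polynomial map $P:\mathbb C^{n+1}\to O$.

The finite covering $\mathrm{GL}_n/G^0\to O$ becomes trivial on the simply connected space $\mathbb C^{n+1}$. All lifts of $P$, among them $\Psi G^0$, are thus rational. It follows that $G$ is connected.

Consider the parameters admitting a polynomial tensor killed by $D$, of degree at most $\deg P$, with values in $O$. They form a nonempty $W$-stable constructible set, which by (W) contains a parameter with $\theta_i=0$. By Lemma 5, the Lie algebra of the stabilizer of a point of $O$ contains an endomorphism of rank one. So does $\operatorname{Lie}G$.

The cone of vectors $w$ such that $w\otimes\Omega(w,\cdot)\in\operatorname{Lie}G$ is therefore nonzero. Let $\mathcal C$ be one of its irreducible components. It is $G$-stable since $G$ is connected, so it spans $\mathbb C^n$.

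For $w,w'\in\mathcal C$ and $t\in\mathbb C$, the transvections in $G$ give $w'+t\,\Omega(w,w')w\in\mathcal C$. The pairs with $\Omega(w,w')\ne0$ are dense in $\mathcal C\times\mathcal C$, so $\mathcal C$ is closed under addition. Hence $\mathcal C=\mathbb C^n$ and $G=\mathrm{Sp}_n$.

**Proof of (b) for $k\geq2$.** The $k$-th variational equation is the linear system obeyed by the $k$-jet of the flow. Its Galois group $G_k$ lies in the group $\Sigma_k$ of symplectic $k$-jets and projects onto $G_{k-1}$. We have $\operatorname{Lie}\Sigma_k=\mathcal H_2\oplus\dots\oplus\mathcal H_{k+1}$, where $\mathcal H_j$ is the irreducible $\mathrm{Sp}_n$-module of homogeneous Hamiltonians of degree $j$.

The kernel of $G_2\to G_1$ is thus $0$ or $\mathcal H_3$. If it were $0$, then $G_2$ would be reductive and would fix a point in the affine space of Christoffel symbols. The flow would preserve a connection, contrary to Lemma 6. So $G_2=\Sigma_2$. Since $\{\mathcal H_3,\mathcal H_j\}$ spans $\mathcal H_{j+1}$, iterated brackets give $G_k=\Sigma_k$ for every $k$. ∎

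**Proof of (c).** Suppose that a general solution has transcendence degree $p$ over a differential field $\mathcal K\supset\mathbb C(x)$, with $0<p<n$. Let $y_1,\dots,y_p$ be a transcendence basis, and $\partial_1,\dots,\partial_p$ the dual $\mathcal K$-derivations of $\mathcal K(y)$.

The derivatives $\partial^Iy_b$ with $b>p$ and $1\le|I|\le k$ define a $k$-jet $j_k$ of a $p$-dimensional submanifold through $y$. The commutation rule
$$[\partial_a,D]=\sum_{b\le p}\partial_a(Dy_b)\,\partial_b$$
says that $j_k$ is transported by the flow. So its Zariski closure over $F$ is an invariant subvariety of the space of such jets.

Each $y_b$ obeys an algebraic equation over $\mathcal K[y_1,\dots,y_p]$. All the $j_k$ are rational over the field generated by $F$ and the finitely many coefficients of these equations. The dimensions of the invariant subvarieties are therefore bounded independently of $k$. By (b), for every $k$ some $\Sigma_k$-orbit of jets obeys the same bound.

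However, every such orbit has dimension at least $k-1$. Indeed, let $T$ be the tangent space of the jet. Choose a linear form $\varphi$, nonzero on $T$, whose Hamiltonian vector $X_\varphi$ is not in $T$. For $2\le j\le k$, the Hamiltonian field $\varphi^jX_\varphi$ fixes the $(j-1)$-jet and moves the $j$-jet. This contradiction proves the first assertion.

Suppose now that $y$ is algebraic over a tower as in (c). At some step $\mathcal K\subset\mathcal L$, its transcendence degree drops from $n$ to $0$. This step has transcendence degree at least $n$, so it must be strongly normal.

Take a copy $\mathcal L'$ of $\mathcal L$, algebraically independent of $\mathcal L(y)$ over $\mathcal K$. Then $y$ has transcendence degree $n$ over $\mathcal L'$. By strong normality, $\mathcal L\mathcal L'$ is generated over $\mathcal L'$ by finitely many constants [5, Ch. VI]. Adjoining them one at a time lowers the transcendence degree of $y$ from $n$ to $0$ in steps of at most one. As $n\geq2$, this contradicts the first assertion. ∎

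## 7 The seventh order system and its links to F-VI

Take the type $A_2^{(2)}$ and $S=x\Lambda+S_7$. This reduction is regular, since $7$ is prime to $6$. Identify $\mathfrak h$ with $\mathbb C$, so that $\alpha_1(q)=2q$ and $\alpha_0(q)=-q$.

With $B=\theta+A-x(\Lambda-q)$, equation (4) reads $B_{>0}'=[B,\Lambda-q]$. This is the recursion defining the seventh order flow $q_t=\pm B_0'$ of the modified Sawada-Kotera hierarchy [13,15], and the reduction is $B_0=xq+\theta$.

That flow is proportional to $\partial(\partial-2q)\Phi[u]$, where $u=-(q'+q^2)/2$ is the Miura map. Indeed, its Miura image is proportional to $(\partial^3+8u\partial+4u')\Phi[u]$, the Sawada-Kotera flow of [2]. For a suitable normalization of $S_7$, the reduction is therefore

$$
\mathcal E+36(xq+\theta)=0, \tag{11}
$$

where a direct expansion gives

$$
\begin{aligned}
\mathcal E&:=-2(\partial-2q)\Phi[u]=\tfrac12(\partial+q)\Phi[2q'-q^2]\\
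&=q^{(6)}+7(q'-q^2)q^{(4)}+14q''q'''-28qq'q'''-21qq''^2-28q'^2q''\\
&\qquad-14q^2q'q''-\tfrac{28}{3}qq'^3+14q^4q''+28q^3q'^2-\tfrac43q^7 .
\end{aligned}
$$

With $\nu=9+18\theta$, the two equations (5) become

$$
v'=2qv+\nu,\quad v=\Phi[u]+9x;\qquad \tilde v'=-q\tilde v+4(27-\nu),\quad \tilde v=\Phi[2q'-q^2]+72x. \tag{12}
$$

Eliminating $q$ from the first gives (2) with $K=\nu^2$. For $\nu\neq0$ this correspondence is birational, with inverse $q=(v'-\nu)/(2v)$, as in [15]. The group $W$ is generated by $\nu\mapsto-\nu$ and $\nu\mapsto54-\nu$, so the walls are $\nu\in27\mathbb Z$. The theorem now has three consequences.

1. **Every rational first integral of (1) is a rational function of $K$.** Indeed, by (a) it is constant on the general level of $K$.

2. **For $K\neq(27m)^2$, the general solution of (2) is irreducible.** It cannot be obtained by finitely many algebraic operations, linear ODEs, Abelian functions and algebraic ODEs of order at most five. This excludes the six Painlevé functions and Cosgrove's fourth and fifth order functions, even when their arguments are functions constructed at earlier steps.

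3. **Equation (11) has an invariant hypersurface exactly when $\nu=27m$, and it is then unique.** For even $m$ it is the Bäcklund transform of $v=0$ at $\nu=0$, which is Conte's link to F-VI. For odd $m$ it is the transform of $\tilde v=0$ at $\nu=27$, which is the same F-VI, rescaled, for the function $2q'-q^2$. It is unique because only one reduced sequence of the two reflections leads from $27m$ to $\{0,27\}$. Special solutions of this kind are familiar [11,15]; the new point is that the list is complete.

Finally, the walls must be excluded from (b) and (c). The member $\kappa=5$ of the same hierarchy is $v'=2qv+\nu$, with $v=u''+u^2+x$. On the wall $\nu=0$, put $v=-\psi^2$. Then $\psi''+2u\psi=0$, and both functions $w=u\pm\psi$ obey the first Painlevé equation $w''+w^2+x=0$. This is the Hénon-Heiles separation, cf. [15], and it makes the general solution reducible.

We do not decide irreducibility on the remaining walls, including $K=(27m)^2$ for (2), nor do we classify the invariant subvarieties of codimension two or more.
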